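# The universal L₁ bandwidth problem: the constant 1 is impossible, the constant 3 is optimal, and the threshold is n log n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devroye and Lugosi constructed a bandwidth selector whose L₁ risk is asymptotically at most 3 times that of the best bandwidth, for every density. We show that no selector attains the constant 1: for every kernel and dimension, every estimator loses a factor of at least 2 on a generic density. We also show that 3 is the best dimension-free constant, already for the Gaussian kernel. On the positive side, we turn the Goldenshluger–Lepski comparison into an estimator of the L₁ loss itself. This gives an oracle inequality with leading constant 1 for all densities, whose second term is twice the oracle risk at any prescribed sample size o(n log n). Both the coefficient 2 and the order n log n are optimal.

## 1. The problem and the results

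Let $X_1,X_2,\dots$ be i.i.d. with density $f$ on $\mathbb R^d$, and let $\|\cdot\|$ be the $L_1$ norm. Write $K_h=h^{-d}K(\cdot/h)$. A *kernel* is a function $K$, possibly signed, with $\int K=1$ and
$$|K(x)|\le C(1+|x|)^{-2d-1},\qquad \|K_t-K\|\le C(t-1)\quad(1\le t\le2).$$
This includes the Gaussian, box and Epanechnikov kernels and the usual higher-order kernels.

We say that $K$ has *finite order* if $|1-\widehat K(te)|\ge ct^\nu$ for some unit vector $e$, some $c,\nu>0$ and all small $t>0$. Nonnegative kernels have finite order, with $\nu=2$. So do compactly supported kernels, since $\widehat K$ is then analytic.

Put
$$f_{n,h}=\frac1n\sum_{i\le n}K_h(\cdot-X_i),\qquad r_n(h)=E\|f_{n,h}-f\|,\qquad R_n=R_n(f)=\inf_{h>0}r_n(h).$$
A *selector* is a sequence of data-dependent bandwidths $H_n$.

**The problem.** Is there a selector with $E\|f_{n,H_n}-f\|/R_n(f)\to1$ for every density $f$? If not, how small can the ratio be made?

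### Previous results

For squared $L_2$ loss, Stone [19] proved that cross-validation is asymptotically optimal under boundedness assumptions alone. The $L_1$ question underlies the work of Devroye and Lugosi on universal smoothing factors [8, 10–12]. Their bound, which holds under a regularity condition on $K$, is
$$\sup_f\ \limsup_{n\to\infty}\ E\|f_{n,H_n}-f\|/R_n(f)\le3. \tag{1}$$
The constants $1$ and $1+\varepsilon$ were obtained under smoothness and tail conditions by Hall and Wand [14] and Devroye [7]. To my knowledge, (1) has not been improved, and no lower bound above 1 was known.

For selection from an *arbitrary* finite list of densities, the optimal factor is 3, or 2 if the output may lie outside the list [1–3, 6]. Those lower bounds use adversarial candidates. They do not apply here, where the candidates are smoothings of the sample and $f$ is fixed as $n\to\infty$.

Goldenshluger and Lepski [13] prove $L_s$ oracle inequalities with leading constant $1+3\|K\|$. They do not study optimal constants, and for $s=1$ their additive term does not tend to zero.

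### New results

**Theorem 1.** Let $N_n$ be integers with $n\le N_n=o(n\log n)$. There are a selector $\hat H_n$ and numbers $\varepsilon_n\to0$, not depending on $f$, such that for every density $f$ and all $n\ge n_0(f)$,
$$E\|f_{n,\hat H_n}-f\|\le(1+\varepsilon_n)\big(R_n+2R_{N_n}\big)+n^{-1/2+\varepsilon_n}. \tag{2}$$
If both infima over $h$ are restricted to $[n^{-2},n]$, then $n_0$ does not depend on $f$.

**Corollary.** Let $K$ have finite order and let $N_n/n\to\infty$.

* (a) The selector $\hat H_n$ satisfies (1).
* (b) Its risk divided by $R_n$ tends to 1 whenever $\limsup_n R_{bn}/R_n<1$ for some integer $b\ge2$. This covers every density with $R_n\asymp n^{-\alpha}(\log n)^{\alpha'}$, $\alpha>0$.
* (c) For every density and every $\alpha>0$, we have $\limsup n^\alpha E\|f_{n,\hat H_n}-f\|=\limsup n^\alpha R_n$.

Part (b) requires no differentiability, boundedness or moment assumption.

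The densities form a complete metric space in $L_1$. A property holds for *generic* $f$ if it holds on a dense $G_\delta$ subset.

**Theorem 2.** Let $K$ be any kernel, let $\hat f_n$ be any sequence of estimators, and let $N_n/(n\log n)\to\infty$. For generic $f$ there is a subsequence along which
$$E\|\hat f_n-f\|\ge(2-o(1))R_n\qquad\text{and}\qquad R_{N_n}+n^{-1/3}=o\big(E\|\hat f_n-f\|\big).$$

So the answer to the first question is no. Moreover, (2) fails when $N_n\gg n\log n$, whatever constant multiplies $R_{N_n}$. For $K\ge0$, the constant 2 is exact over all estimators; see the end of Section 4.

**Theorem 3.** Let $c<3$ and let $K$ be the standard Gaussian kernel. If $d\ge d_0(c)$, then every selector satisfies $\limsup_n E\|f_{n,H_n}-f\|/R_n\ge c$ for generic $f$.

Thus the 3 in (1) cannot be replaced by a smaller absolute constant. Since $R_{N_n}\le R_n$, neither can the 2 in (2). For one fixed kernel of finite order in one fixed dimension, the best constant for selectors lies in $[2,3]$. I do not determine its exact value.

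### Method

The idea of [13] is to compare a candidate $u$ with its re-smoothed version $K_g*u$, subtract a majorant of the noise, maximize over $g$, and minimize over $u$. Behind it lies the identity
$$u-f=(u-K_g*u)+K_g*(u-f)+(K_g*f-f). \tag{3}$$
We use (3) without applying the triangle inequality to its first two terms. The first term is known. The second is nearly constant on cubes much smaller than $g$, with an error that is small *relative to* $\|u-f\|$. The third is a bias.

Cutting each cube along the level sets of $u-K_g*u$ therefore gives cells on which $u-f$ essentially has one sign. This reduces loss estimation to a discrete problem. There the gain from $n$ to $n\log n$ is a known phenomenon [15, 16, 20]. Lemma 2 gives a short construction of the one-sided multiplicative version we need.

The lower bounds borrow skewed hidden perturbations from [1, 3, 6] and moment matching from [4, 5, 17].

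## 2. Preliminaries

In Sections 2–4, $C$ depends only on $K$ and $d$. Write $B_h=K_h*f-f$ and $\xi_{n,h}=f_{n,h}-K_h*f$. Jensen's inequality gives $|B_h|\le E|f_{n,h}-f|$ pointwise, and hence
$$\|B_h\|\le r_n(h),\qquad E\|\xi_{n,h}\|\le2r_n(h). \tag{4}$$
For $m<n$,
$$r_n(h)\le r_{n-m}(h)\le\frac{n+m}{n-m}\,r_n(h). \tag{5}$$
The first inequality holds because $f_{n,h}$ is the average of the estimates built on subsamples of size $n-m$. For the second, condition on the first $n-m$ points to get $r_n\ge\frac{n-m}n r_{n-m}-\frac mn\|B_h\|$, and use (4).

Let $I_n=[n^{-2},n]$ and $\mathcal H_n=\{n^{-2}(1+1/n)^j:j\ge0\}\cap I_n$. This grid has $O(n\log n)$ points, and every $h\in I_n$ has a grid point $h'$ with $\|K_h-K_{h'}\|\le C/n$. Changing one observation changes $\|f_{k,h}-f\|$ by at most $2\|K\|/k$. The bounded differences inequality [18] and a union bound give, for all $f$ and $n/2\le k\le n$,
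$$E\sup_{h\in I_n}\big|\,\|f_{k,h}-f\|-r_k(h)\big|\le C\sqrt{(\log n)/n}. \tag{6}$$

For large $n$ and every sample,
$$\|f_{k,h}-f\|\ge1/2\qquad(h\notin I_n,\ k\le n\log n). \tag{7}$$
Indeed, if $h>n$, then $|f_{k,h}|\le Cn^{-d}$. If $h<n^{-2}$, then $|f_{k,h}|$ has integral at most $1/4$ outside a union of $k$ balls of total volume $O(kh^d)=o(1)$. The threshold on $n$ is uniform over densities with a common bound and a common compact support.

Let $\mathcal Q_\eta$ be the partition of $\mathbb R^d$ into the cubes $\eta(z+[0,1)^d)$, $z\in\mathbb Z^d$.

**Lemma 1.** For $0<\varepsilon\le1$, $g>0$ and $N\ge1$,
$$E\sum_{Q\in\mathcal Q_{\varepsilon g}}\Big(\int_Q|f_{N,g}|\Big)^{1/2}\le C\varepsilon^{-d/2}\big(\sqrt N\,r_N(g)+1\big).$$

*Proof.* By scaling, take $g=1$. For $P\in\mathcal Q_g$, let $x_P$ be its centre and $n_P$ the number of observations in it. These observations contribute at most $CN^{-1}n_P(1+|x-x_P|)^{-2d-1}$ to $|f_{N,g}(x)|$. The square root is subadditive and $(1+|x|)^{-d-1/2}$ is integrable. So the sum in the lemma is at most $C\varepsilon^{-d/2}N^{-1/2}\sum_P\sqrt{n_P}$. It remains to prove
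$$E\sum_{P\in\mathcal Q_g}\sqrt{n_P}\le C\big(Nr_N(g)+\sqrt N\big). \tag{8}$$

Choose a bounded set $A$ of positive measure on which $|K|\ge c>0$. Let $n_P(x)\le n_P$ count the $X_i\in P$ with $x-X_i\in A$. For each $x$, at most $C$ of these counts are nonzero. With $Y_i=K(x-X_i)$, we get
$$\Big(\sum_iY_i^2\Big)^{1/2}\ge c'\sum_P\sqrt{n_P(x)}\ge c'\sum_{P:\,n_P>0}\frac{n_P(x)}{\sqrt{n_P}}.$$
The right side integrates to $c'|A|\sum_P\sqrt{n_P}$. By Khintchine's inequality and symmetrization, with independent random signs $\epsilon_i$,
$$E\Big(\sum_iY_i^2\Big)^{1/2}\le\sqrt2\,E\Big|\sum_i\epsilon_iY_i\Big|\le\sqrt2\Big(2E\Big|\sum_i(Y_i-EY_i)\Big|+\sqrt N|EY_1|\Big).$$
Integrate in $x$ and use (4). ∎

## 3. Estimating the loss of an arbitrary candidate

**Lemma 2.** There are absolute constants $\kappa\ge1$ and $C$ with the following property. If $L\ge1$ and $aL\ge4\kappa^2$, there is $G_a:\{0,1,\dots\}\to\mathbb R$ with $G_a(0)=0$ and $|G_a(j+1)-G_a(j)|\le Ce^L$ such that, for all $\lambda\ge0$,
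$$\min(\lambda,a)\le EG_a(\mathrm{Poi}(\lambda))\le\Big(1+\frac{2\kappa}{\sqrt{aL}}\Big)\min(\lambda,a).$$

*Proof.* We work in $\mathbb R^2$. Let $Y$ have a radial Schwartz density $\psi$ whose Fourier transform is supported in the unit disc. Let $\psi_L$ be the density of $Y/\sqrt L$, and let $Z$ have density $\gamma(z)=\pi^{-1}e^{-|z|^2}$.

Define $\chi$ by $\widehat\chi(\zeta)=\widehat\psi(\zeta/\sqrt L)e^{|\zeta|^2/4}$, so that $\chi*\gamma=\psi_L$. By scaling, Cauchy–Schwarz and Plancherel,
$$\|\chi\|_1\le C\big\|\widehat\psi(\zeta)e^{L|\zeta|^2/4}\big\|_{H^2(\mathbb R^2)}\le Ce^L.$$
Let $D_a=\{|z|^2\le a\}$. The function $1_{D_a}*\chi$ is radial; write it as $v(|z|^2)$. Put $s(j)=Ev(\Gamma_{j+1})$, where $\Gamma_{j+1}$ is a standard gamma variable of shape $j+1$. Then $|s(j)|\le Ce^L$. Let $G(j)=\sum_{i<j}s(i)$.

Suppose $|z|^2=\lambda$ and $J\sim\mathrm{Poi}(\lambda)$. By the Poisson representation of the noncentral $\chi^2$ law, $|z+Z|^2$ has the law of $\Gamma_{J+1}$. Hence
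$$\frac d{d\lambda}EG(J)=Es(J)=(1_{D_a}*\psi_L)(z).$$
Integrating in polar coordinates gives
$$EG(J)=\pi^{-1}E\,\mathrm{area}\big(D_\lambda\cap(D_a+Y/\sqrt L)\big).$$

Two discs of radii $r\le R$, with centres at distance $t$, meet in area between $\pi r^2(1-4t/R)$ and $\pi r^2$. To see the lower bound when $R\ge2r$, note that the small disc lies inside the large one for $t\le R/2$. When $R<2r$, the intersection contains a disc of radius $(r-t)^+$.

Here $r^2=\min(\lambda,a)$ and $R\ge\sqrt a$. With $\kappa=\max(1,4E|Y|)$ we obtain
$$\big(1-\kappa/\sqrt{aL}\big)\min(\lambda,a)\le EG(J)\le\min(\lambda,a).$$
Take $G_a=G/(1-\kappa/\sqrt{aL})$. ∎

Let $\omega(\varepsilon)=\sup_{|y|_\infty\le\varepsilon}\|K(\cdot-y)-K\|$, which tends to 0 with $\varepsilon$.

**Theorem 4.** Let $0<\varepsilon\le1/(2\kappa)$, let $m\le N\le\varepsilon^{d+6}m\log m$, and let $\mathcal H$ be a finite set of bandwidths. To each $u\in L_1$ one can attach a statistic $T(u)$ of $m$ observations with the following property. For every density $f$ and every finite $\mathcal U\subset L_1$, simultaneously for all $u\in\mathcal U$,
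$$(1-\varepsilon')\|u-f\|-(2+\varepsilon')\min_{g\in\mathcal H}r_N(g)-Z\ \le\ T(u)\ \le\ \|u-f\|+Z.$$
Here $\varepsilon'=C(\varepsilon+\omega(\varepsilon))$, and $Z\ge0$ satisfies $EZ\le Cm^{\varepsilon-1/2}\sqrt{\log(2|\mathcal U||\mathcal H|)}$.

*Proof.* **Construction.** Set
$$L=\varepsilon\log m,\qquad M=\lceil1/\varepsilon\rceil,\qquad \tau=\varepsilon^{d+3}/N.$$
Then $L\ge1$ and $m\tau L\ge\varepsilon^{-2}$.

Fix $u$ and $g$. Order the points of each cube $Q\in\mathcal Q_{\varepsilon g}$ by the value of $u-K_g*u$, breaking ties by the first coordinate. Cut $Q$ into $M$ consecutive *cells* of equal volume. For a cell $P$, let $n_P$ be the number of observations in it, and let $t_P=\max(\tau,\int_Pu^+)$. Define
$$T(u,g)=1+\|u\|-\frac2m\sum_PG_{mt_P}(n_P),\qquad T(u)=\max_{g\in\mathcal H}T(u,g).$$
Only occupied cells contribute to the sum. The upward bias of $G_a$ plays the role of the majorant in [13].

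**Fluctuations.** Let $D(u,g)$ be the mean of $T(u,g)$ when the number of observations is $\mathrm{Poi}(m)$. Adding or deleting an observation changes $T(u,g)$ by at most $Cm^{\varepsilon-1}$. So its mean with exactly $m$ observations is within $Cm^{\varepsilon-1/2}$ of $D(u,g)$. By bounded differences and a union bound,
$$Z=CN^{-1/2}+\max_{u\in\mathcal U,\,g\in\mathcal H}|T(u,g)-D(u,g)|$$
has the stated expectation bound. It now suffices to prove
$$0\le\|u-f\|-D(u,g)\le\varepsilon'\|u-f\|+(2+\varepsilon')r_N(g)+CN^{-1/2}. \tag{9}$$

**Reduction to cells.** Put $p_P=\int_Pf$ and $\varphi(p)=\min(p,\sqrt{\tau p})$. For $t\ge\tau$ we have $\min(p,t)\sqrt{\tau/t}\le\varphi(p)$. So Lemma 2 gives
$$0\le m^{-1}EG_{mt_P}(\mathrm{Poi}(mp_P))-\min(p_P,t_P)\le2\kappa\varepsilon\,\varphi(p_P).$$
Let $e_P=\min(p_P,t_P)-\int_P\min(u^+,f)$, which is nonnegative. Since $\|u-f\|=1+\|u\|-2\int\min(u^+,f)$, we get
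$$0\le\|u-f\|-D(u,g)\le2\sum_Pe_P+4\kappa\varepsilon\sum_P\varphi(p_P). \tag{10}$$

Let $r_P=E\int_P|f_{N,g}-f|$, so that $\sum_Pr_P=r_N(g)$. The estimate $f_{N,g}$ appears only in the analysis. As $\varphi$ is nondecreasing and 1-Lipschitz,
$$\varphi(p_P)\le r_P+s_P,\qquad s_P:=\sqrt\tau\,E\Big(\int_P|f_{N,g}|\Big)^{1/2}. \tag{11}$$
Cauchy–Schwarz within each cube and Lemma 1 give
$$\sum_Ps_P\le C\sqrt{\tau M}\,\varepsilon^{-d/2}\big(\sqrt Nr_N(g)+1\big)\le C\varepsilon\big(r_N(g)+N^{-1/2}\big). \tag{12}$$

**Light cells** ($t_P=\tau$). Here $e_P\le\min(p_P,\tau)\le\varphi(p_P)\le r_P+s_P$.

**Heavy cells** ($t_P>\tau$). Here
$$e_P=\min\Big(\int_P(f-u^+)^+,\int_P(u^+-f)^+\Big)\le\min\Big(\int_P(u-f)^-,\int_P(u-f)^+\Big).$$
Let $\Pi$ denote averaging over the cubes of $\mathcal Q_{\varepsilon g}$. By (3), $u-f=y+w+B_g$, where
$$y=(u-K_g*u)+\Pi\big(K_g*(u-f)\big),\qquad w=(I-\Pi)\big(K_g*(u-f)\big).$$
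Every $v\in L_1$ satisfies $\|v-\Pi v\|\le2^d\sup_{|x|_\infty\le\varepsilon g}\|v(\cdot-x)-v\|$. Young's inequality therefore gives $\|w\|\le2^d\omega(\varepsilon)\|u-f\|$. Since $\int_P|B_g|\le r_P$,
$$e_P\le\min\Big(\int_Py^-,\int_Py^+\Big)+\int_P|w|+r_P.$$

On a cube $Q$, the function $y$ differs from $u-K_g*u$ by a constant. So the cells $P_1,\dots,P_M$ of $Q$ are ordered by the values of $y$. Consequently $a_j=\int_{P_j}y^+$ is nondecreasing, $b_j=\int_{P_j}y^-$ is nonincreasing, and both are positive for at most one $j$. For that $j$,
$$\int_Q|y|\ge(M-j+1)a_j+jb_j\ge M\min(a_j,b_j).$$
Summing over all cubes,
$$\sum_P\min\Big(\int_Py^-,\int_Py^+\Big)\le\varepsilon\|y\|\le\varepsilon\big(C\|u-f\|+r_N(g)\big).$$

**Conclusion.** Each cell, light or heavy, contributes $r_P$ exactly once. Hence
$$\sum_Pe_P\le(1+C\varepsilon)r_N(g)+C(\varepsilon+\omega(\varepsilon))\|u-f\|+CN^{-1/2}.$$
Together with (10)–(12), this proves (9). ∎

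## 4. Proof of Theorem 1 and the Corollary

Put $N=N_n$, $\varepsilon=(2N/(n\log n))^{1/(d+7)}$, $m=\lceil\varepsilon n\rceil$ and $k=n-m$. Then $\varepsilon\to0$ and $m=n^{1-o(1)}$, and the hypotheses of Theorem 4 hold for large $n$. Compute $T$ from the last $m$ observations, with $\mathcal H=\mathcal H_n$, and set
$$\hat H_n=\operatorname*{argmin}_{h\in\mathcal H_n}\ \max_{g\in\mathcal H_n}T(f_{k,h},g).$$
Theorem 4, applied conditionally on the first $k$ observations, gives
$$(1-\varepsilon')E\|f_{k,\hat H_n}-f\|\le\min_{\mathcal H_n}r_k+(2+\varepsilon')\min_{\mathcal H_n}r_N+n^{-1/2+o(1)}.$$
By (6), used for both $n$ and $k$, and by $r_n\le r_k$,
$$E\|f_{n,\hat H_n}-f\|\le E\|f_{k,\hat H_n}-f\|+C\sqrt{(\log n)/n}.$$
By (5), $r_k\le(1+o(1))r_n$. Minima over $\mathcal H_n$ are within $C/n$ of infima over $I_n$. This proves the uniform statement.

For fixed $f$, we have $R_n\to0$ by the universal consistency of kernel estimates [12, Chapter 9]. By (7), the infima over $I_n$ therefore equal $R_n$ and $R_N$ for large $n$. ∎

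*Proof of the Corollary.* We first show that the last term of (2) is negligible. Here constants may depend on $f$. Evaluate $\widehat{B_h}$ at $t_0\min(1,1/h)e$, with $t_0$ small. This gives $\|B_h\|\ge c\min(1,h)^\nu$.

For $A$ large, the cubes of $\mathcal Q_h$ of probability at most $Ah^d$ carry at least half the mass, because the others have total volume at most $1/A$. For $J\sim\mathrm{Bin}(n,p)$, Hölder's inequality gives
$$E\sqrt J\ge(EJ)^{3/2}(EJ^2)^{-1/2}\ge np/\sqrt{1+np}.$$
So (8) implies $r_n(h)+n^{-1/2}\ge c(1+Anh^d)^{-1/2}$. Use this for $h\le n^{-1/(2\nu+d)}$ and the bias bound for larger $h$. For large $n$ we obtain
$$R_n\ge cn^{-\nu/(2\nu+d)}. \tag{13}$$

By (2), (6) and (13),
$$(1-o(1))R_n\le E\|f_{n,\hat H_n}-f\|\le(1+o(1))(R_n+2R_{N_n}).$$
Since $R_n$ is nonincreasing, (a) follows. Iterating the hypothesis of (b) gives $R_{N_n}=o(R_n)$, which proves (b). For (c), if $n^\alpha R_n$ is bounded, then $n^\alpha R_{N_n}\to0$. Otherwise both sides are infinite. ∎

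**The constant 2 is attained by an unrestricted estimator.** We use [2, Theorem 1]. Given $J$ candidate distributions and $t^{-2}\,\mathrm{polylog}(J,1/t,1/p)$ observations, one can output a distribution whose total variation error is at most twice that of the best candidate, plus $t$, with probability at least $1-p$.

Let $K\ge0$. Apply this to the candidates $f_{k,h}$, $h\in\mathcal H_n$, using the last $m$ observations, with $p=1/n$ and $t=n^{-1/2+o(1)}$. Keep the absolutely continuous part of the output. By (5), (7) and (13), its risk is at most $(2+o(1))R_n$ for every $f$.

## 5. Common setup for the lower bounds

Given estimators $\hat f_n$, put $\mathcal L_n(f)=E_f\min(1,\|\hat f_n-f\|)$. For fixed $n$, both $\mathcal L_n$ and $R_n$ are Lipschitz in $f$. This is because the losses are bounded and 1-Lipschitz in $f$, and $\|f^{\otimes n}-f'^{\otimes n}\|\le n\|f-f'\|$.

A strict inequality between such quantities thus defines an open set of densities. By Baire's theorem, it holds infinitely often for generic $f$ provided that:

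> (∗) For every smooth compactly supported density $f_0$ and all large $n$, it holds for some density $f^{(n)}$, where $f^{(n)}\to f_0$.

Fix such an $f_0$. From now on, constants may depend on anything that is fixed as $n\to\infty$. The next lemma is a version of a classical fact [9, Chapter 5].

**Lemma 3.** Let densities $f^{(n)}$ with a common compact support converge uniformly to $f_0$. Let $h=h_n\to0$, and let $j=j_n$ satisfy $jh^d\to\infty$. Then, under $f^{(n)}$,
$$\sqrt{jh^d}\,E\|\xi_{j,h}\|\to\sigma:=\sqrt{2/\pi}\,\|K\|_2\int\sqrt{f_0}.$$

*Proof.* For fixed $x$, the variable $\sqrt{jh^d}\,\xi_{j,h}(x)$ is a sum of uniformly small, independent, centred terms. Its variance tends to $\|K\|_2^2f_0(x)$. The central limit theorem and uniform integrability give the limit of its absolute mean. That mean is at most $((K^2)_h*f^{(n)})(x)^{1/2}\le C(1+|x|)^{-2d-1}$. Apply dominated convergence. ∎

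Since the sequence is arbitrary, the convergence is uniform over each of the families constructed below.

Fix a cube $\mathsf C$ on which $\inf f_0>0$. Choose $s\asymp n^{-1/(d+1)}$ so that the side of $\mathsf C$ is an integer multiple of $s$. Then $(ns^d)^{-1/2}\asymp\sqrt s$.

For a $\mathbb Z^d$-periodic function $\Psi$, let $\langle\Psi\rangle$ be its mean, and put $\Psi^\sharp(x)=1_{\mathsf C}(x)\Psi(x/s)$. Given a smooth periodic $\Phi$ with $\langle\Phi\rangle=0$ and an amplitude $\delta\to0$, define
$$f_1=f_0+\delta\Phi^\sharp,\qquad \Phi_\rho=K_\rho*\Phi.$$
For large $n$, $f_1$ is a density.

Let $V(u)=\sup_{y\ne0}\|u(\cdot-y)-u\|/|y|$. Since $\int|y||K(y)|\,dy<\infty$ and $V(1_{\mathsf C})<\infty$,
$$\|K_h*u-u\|\le ChV(u),\qquad \|K_h*\Phi^\sharp-(\Phi_{h/s})^\sharp\|\le Ch. \tag{14}$$

## 6. Proof of Theorem 2

The plan is to hide in $f$ a fine perturbation that halves the error of an oversmoothed estimate relative to that of $f_1$.

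**Lemma 4.** Let $0<\gamma<1/2$, $\Lambda=12/\gamma^2$ and $k\ge1$. There are probability measures $\pi_0,\pi_1$ on $[-\Lambda k,\Lambda k]$ with equal moments up to order $k$ such that
$$\int|\theta|\,d\pi_0\le\gamma,\qquad\int|1-\theta|\,d\pi_1\le1+\gamma,\qquad 2-4\gamma\le\int|\theta|\,d\pi_1\le3.$$

*Proof.* Let $\pi$ put mass $1-\gamma$ at $1$ and mass $\gamma$ at $1-1/\gamma$. It has mean zero, and
$$\int|1-\theta|\,d\pi=1,\qquad\int|\theta|\,d\pi=2-2\gamma,\qquad\int\theta^2d\pi\le1/\gamma.$$

Let $p$ be a polynomial of degree at most $k$ with $|p(\theta)|\le1+|\theta|$ on $J=[-\Lambda k,\Lambda k]$. Write $p(\theta)=p(0)+\theta q(\theta)$ and $S=\max_J|q|$. Then $|q|\le3$ on $J\setminus(-1,1)$. Bernstein's inequality for polynomials gives $|q'(\theta)|\le2S/\Lambda$ for $|\theta|\le\Lambda/2$. Hence $S\le3+2S/\Lambda$, so $S\le6$. It follows that
$$\Big|\int p\,d\pi-p(0)\Big|=\Big|\int\theta\,(q(\theta)-q(0))\,d\pi\Big|\le\frac{12}{\Lambda\gamma}=\gamma.$$

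By the Hahn–Banach and Riesz theorems, there is a signed measure $\mu$ on $J$ with $\int(1+|\theta|)\,d|\mu|\le\gamma$ whose moments of orders $0,\dots,k$ are those of $\pi-\delta_0$. Here $\delta_0$ is the unit mass at 0. Normalize $\delta_0+\mu^+$ and $\pi+\mu^-$ by their common mass, which lies in $[1,1+\gamma]$. This gives $\pi_0$ and $\pi_1$. ∎

Fix an integer $j\ge1$. It suffices to verify (∗) for the inequality
$$\mathcal L_n(f)>(2-1/j)R_n(f)+j\big(R_{N_n}(f)+n^{-1/3}\big), \tag{15}$$
and then to intersect the resulting generic sets over $j$.

**Construction.** Take $\Phi(y)=\cos2\pi y_1$ and $\delta=s^{1/4}$. By the Riemann–Lebesgue lemma, there is $\rho>0$ with $\Phi_\rho\ne\Phi$. Put
$$b=\delta(\Phi_\rho-\Phi)^\sharp,\qquad\beta=\|b\|\asymp\delta.$$
Note that $\int b=0$ and $n^{-1/3}=o(\beta)$.

Let $A=\min\{N_n/(n\log n),\log n\}^{1/2}$, which tends to infinity. Divide $\mathsf C$ into equal cubes $Q$ of side $\eta$, where
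$$\eta^d\asymp(An\delta^2\log n)^{-1}.$$
There are $o(n)$ such cubes, and $\eta/s\le n^{-c}$ for some $c>0$.

Let $k=\lceil\log n\rceil$, and let $\gamma$ be small and fixed. Under prior $i\in\{0,1\}$, draw the $\theta_Q$ independently from $\pi_i$, and put
$$W=\sum_Q\theta_Q\,b\,1_Q,\qquad\tilde f=f_1+W,\qquad f=\tilde f\Big/\int\tilde f.$$
Since $\sup|W|\le C\delta k\to0$, every such $f$ is a density for large $n$, and $f\to f_0$ uniformly.

Write $E_i$ for expectation under prior $i$. We have $E_i\int W=0$. Both $\int W$ and $\|W\|$ have variance at most $Ck^2\delta^2\eta^d=o(\beta^2)$. In particular, $E_i\|f-\tilde f\|=o(\beta)$, so biases may be computed with $\tilde f$ in place of $f$.

**Oracle risks.** Put $c_K=1+\|K\|$. We claim that
$$E_0R_n\le c_K\gamma\beta+o(\beta),\qquad E_1R_n\le(1+c_K\gamma)\beta+o(\beta),\qquad E_iR_{N_n}=o(\beta). \tag{16}$$

For the first bound take $h=s/\log n$. The noise is $o(\beta)$ by Lemma 3. The bias of $f_1$ is $o(\beta)$ by (14), because $V(f_1)\le C\delta/s$. The bias of $W$ has norm at most $c_K\|W\|$, and $E_0\|W\|\le\gamma\beta$.

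For the second take $h=\rho s$. The noise is again $o(\beta)$, and (14) gives, in $L_1$,
$$K_h*\tilde f-\tilde f=b-W+K_h*W+O(s).$$
We have $E_1\|b-W\|\le(1+\gamma)\beta$. The common mean of $\pi_0$ and $\pi_1$ is at most $\gamma$ in absolute value, so $\|E_1K_h*W\|\le\gamma\|K\|\beta$. By independence and Cauchy–Schwarz,
$$\mathrm{Var}\,(K_h*W)(x)\le Ck^2\delta^2(\eta/s)^d\big((K^2)_h*1_{\mathsf C}\big)(x).$$
The square root of the right side has integral $o(\beta)$. This proves the second bound.

For the third take $h=\eta A^{-1/(2d)}$. Then $N_nh^d\ge c\sqrt A\,\delta^{-2}$, so the noise is $o(\beta)$. Also $V(b1_Q)\le C\delta\eta^{d-1}$, whence $E_iV(\tilde f)\le C\delta/\eta$. By (14), the expected bias is $O(\delta h/\eta)=o(\beta)$.

**The priors are indistinguishable.** First suppose that we observe a Poisson process of intensity $2n\tilde f$. Under either prior, its restrictions to the cubes $Q$ and to the complement of $\mathsf C$ are independent.

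On a cube $Q$, let $\ell_\theta$ be the likelihood ratio of $\theta_Q=\theta$ against $\theta_Q=0$. Under the latter law,
$$E\ell_\theta\ell_{\theta'}=e^{v\theta\theta'},\qquad v=2n\int_Qb^2/f_1\le\frac C{A\log n}.$$
Expand the exponential and use the matched moments. Since $vk\to0$, for large $n$ we get
$$E\Big(\int\ell_\theta\,d(\pi_1-\pi_0)\Big)^2\le4\sum_{l>k}\frac{(v\Lambda^2k^2)^l}{l!}\le4\sum_{l>k}(ev\Lambda^2k)^l\le n^{-4}.$$
So each cube contributes at most $n^{-2}$ to the total variation distance between the two mixtures. That distance therefore tends to 0.

With probability tending to 1, uniformly in the $\theta_Q$, the process has at least $n$ points. On this event, $n$ of them chosen at random form an i.i.d. sample from $f$. Hence the two mixture laws of $(X_1,\dots,X_n)$ are also at total variation distance $o(1)$.

**Conclusion.** Suppose that, for infinitely many $n$, (15) fails for every $f$ in the construction. We work along these $n$. Averaging under prior 0 and using (16),
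$$E_0\min(1,\|\hat f_n-f_1\|)\le(2c_K+1)\gamma\beta+o(\beta)\le3c_K\gamma\beta.$$
By Markov's inequality, the event $\{\|\hat f_n-f_1\|\le\sqrt\gamma\,\beta\}$ has probability at least $1-3c_K\sqrt\gamma$ under prior 0. Up to $o(1)$, the same holds under prior 1.

Under prior 1, $\|f-f_1\|\ge(2-4\gamma-o(1))\beta$ with probability tending to 1. Therefore
$$E_1\mathcal L_n(f)\ge(1-3c_K\sqrt\gamma)(2-4\gamma-\sqrt\gamma)\beta-o(\beta).$$
But the failure of (15), together with (16), gives
$$E_1\mathcal L_n(f)\le(2-1/j)(1+c_K\gamma)\beta+o(\beta).$$
For $\gamma$ small enough in terms of $j$ and $K$, these bounds contradict each other. ∎

## 7. Proof of Theorem 3

Now $K$ is Gaussian. In high dimension, Gaussian smoothing acts on $|x|^2/d$ almost as a translation. We use this to find many bandwidths whose biases have nearly equal norms and are nearly as far apart as possible.

**Lemma 5.** Let $m\ge6$. For all large $d$ there are a smooth $\mathbb Z^d$-periodic $\Phi$ with $\langle\Phi\rangle=0$, periodic sets $S_1,\dots,S_m$, and numbers $\rho_0>0$ and $\rho_1,\dots,\rho_m\ge\sqrt2\rho_0$ with the following properties.

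* (a) For every $i$, we have $1-\frac1m\le\frac m2\langle|\Phi_{\rho_i}-\Phi|\rangle\le1$.
* (b) For each $\rho\ge\rho_0$, all but at most two indices $i$ satisfy $\frac m2\langle1_{S_i}(\Phi_{\rho_i}-\Phi_\rho)\rangle\ge1-\frac1m$.

*Proof.* Choose $t_1,\dots,t_m\in[1,2]$ linearly independent over $\mathbb Q$. With integer coefficients $k_j$, put
$$U=\Big\{1+\sum_jk_jt_j:0\le k_j<m\Big\},\qquad\mathcal T=\Big\{\sum_jk_jt_j:|k_j|\le m\Big\}.$$
Choose $\zeta\in(0,1/4)$ so that distinct points of $\mathcal T$ are more than $4\zeta$ apart. For $t\ge0$, let $F_t$ be the uniform mixture of the laws $N(0,(u+t)I_d)$, $u\in U$. We identify $F_t$ with its density. Let
$$A_i=\{x:\operatorname{dist}(|x|^2/d,\ U+t_i)\le\zeta\}.$$

If $X\sim N(0,vI_d)$, the law of $|X|^2/(dv)$ does not depend on $v$ and concentrates at 1 as $d\to\infty$. The set $U+t_i$ is bounded independently of $d$. Hence $F_{t_i}(A_i)\to1$ and, uniformly in $t\ge0$,
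$$F_t(A_i)\le\alpha_i(t)+o(1),$$
where $\alpha_i(t)$ is the fraction of $u\in U$ with $\operatorname{dist}(u+t,U+t_i)\le2\zeta$.

If some $\alpha_i(t)$ is positive, then $t$ lies within $2\zeta$ of a unique point $t^*=\sum_jk_jt_j$ of $\mathcal T$. In that case, for every $i$,
$$\alpha_i(t)=\frac{|(U+t^*)\cap(U+t_i)|}{|U|}=\prod_j\Big(1-\frac{|k_j-1_{j=i}|}m\Big)^+.$$
For $t=0$ this equals $1-1/m$. For $t\ge1/2$ we have $k\ne0$, so $|k-e_i|_1\ge2$ for all but at most two $i$. For those $i$, $\alpha_i(t)\le(1-1/m)^2$. Consequently
$$F_{t_i}(A_i)-F_0(A_i)\ge\tfrac1m-o(1),\qquad F_{t_i}(A_i)-F_t(A_i)\ge\tfrac2m-\tfrac1{m^2}-o(1). \tag{17}$$
The second inequality holds for each $t\ge1/2$ and all but at most two $i$. Comparing mixing measures also gives $\|F_{t_i}-F_0\|\le2/m$.

Fix $d$ so large that the errors in (17) are below $1/(2m^2)$. For large $T$, set
$$\Phi(y)=\sum_{z\in\mathbb Z^d}T^dF_0(T(y+z))-1,\qquad S_i=A_i/T+\mathbb Z^d,$$
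and let $\rho_i=\sqrt{t_i}/T$ and $\rho_0=1/(\sqrt2\,T)$. Then $\Phi_\rho$ is given by the same formula with $F_t$ in place of $F_0$, where $t=\rho^2T^2$. Thus
$$\langle1_{S_i}(1+\Phi_\rho)\rangle=\sum_zF_t(A_i+Tz).$$

The terms with $z\ne0$ sum to $O(T^{-d})$, uniformly in $t$. To see this, let $|x|\le T/4$. Since $F_t$ is radially nonincreasing, $F_t(x+Tz)$ is at most its average over the ball of diameter $T/2$ that touches the sphere $\{|y|=|x+Tz|\}$ from inside at $x+Tz$. These open balls are disjoint, so $\sum_{z\ne0}F_t(x+Tz)\le CT^{-d}$. Now integrate over the bounded set $A_i$.

For $T$ large, (17) gives (b) and the lower bound in (a). The upper bound in (a) holds because periodization does not increase the $L_1$ norm. ∎

Fix $m\ge6$. Take $d$ so large that Lemma 5 holds and $7\cdot2^{-d/4}\le1/m$. Let $\hat f_n=f_{n,H_n}$. We verify (∗) for the inequality
$$\mathcal L_n(f)>(3-17/m)R_n(f).$$
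Since $m$ is arbitrary, this proves the theorem.

Use $\Phi$ from Lemma 5, and define $\beta$ and $\delta$ by
$$7\beta=\sigma\big(n(\rho_0s)^d\big)^{-1/2},\qquad\delta=m\beta/(2|\mathsf C|).$$
Then $\beta\asymp\delta\asymp\sqrt s$. In particular, both $s$ and $\sqrt{(\log n)/n}$ are $o(\beta)$.

**The biases of $f_1$.** Let $B^1_h=K_h*f_1-f_1$. In $L_1$, uniformly in $h>0$,
$$B^1_h=(K_h*f_0-f_0)+\delta(\Phi_{h/s}-\Phi)^\sharp+o(\beta). \tag{18}$$
For $h\le\sqrt s$ this follows from (14). For $h>\sqrt s$, the semigroup property gives $\sup|\Phi_{h/s}|\le\sup|\Phi_{1/\sqrt s}|\to0$ and $\|K_h*\Phi^\sharp\|\le\|K_{\sqrt s}*\Phi^\sharp\|\to0$.

Put $b_i=\delta(\Phi_{\rho_i}-\Phi)^\sharp$. By (14), (18) and Lemma 5(a),
$$\|B^1_{\rho_is}-b_i\|=o(\beta),\qquad(1-1/m)\beta\le\|b_i\|\le\beta. \tag{19}$$

Call $i$ *exceptional for $h$* if $h\ge\rho_0s$ and the inequality in Lemma 5(b) fails for $\rho=h/s$. Each $h$ has at most two exceptional indices.

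Let $\psi_i=(1_{S_i}-\langle1_{S_i}\rangle)^\sharp$. It has mean zero on each period, and the functions $K_h*f_0-f_0$ are uniformly Lipschitz. So $\int\psi_i(K_h*f_0-f_0)=O(s)$, uniformly in $h$. Moreover, the values of $\psi_i$ lie in an interval of length 1, and $\int(b_i-B^1_h)=0$. For $h\ge\rho_0s$ and $i$ not exceptional, (18) therefore gives
$$\|b_i-B^1_h\|\ge2\int\psi_i(b_i-B^1_h)\ge2(1-1/m)\beta-o(\beta). \tag{20}$$

**Hiding the best bandwidth.** Divide $\mathsf C$ into cubes of side $\eta$, extend this grid to $\mathbb R^d$, and let $\Pi$ denote averaging over its cubes. Cut each cube into $m$ equal slabs. Choose one slab uniformly at random, independently in each cube. Let $\theta=1-m$ on the chosen slabs and $\theta=1$ elsewhere, so that $\theta$ has mean zero on each cube. Independently choose $i$ uniformly from $\{1,\dots,m\}$, and put
$$f=f_1+\theta\,\Pi b_i.$$
For large $n$, every such $f$ is a density, and $f\to f_0$ uniformly.

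Keep $n$ fixed and let $\eta\to0$. Then:

* Given $i$, the mixture density of the sample equals $\prod_lf_1(x_l)$ whenever the $x_l$ lie in distinct cubes. So the law of the sample tends to $f_1^{\otimes n}$ in total variation.
* The norms $\|K_h*(\theta\Pi b_i)\|$, $\|B^1_h-\Pi B^1_h\|$ and $\|b_i-\Pi b_i\|$ tend to 0, uniformly in $\theta$ and $h\ge\rho_0s$. This follows from the $L_1$ continuity of translations of $K_{\rho_0s}$, $f_1$ and $b_i$.

Choose $\eta=\eta_n$ so small that all these errors are $o(\beta)$. For $h\ge\rho_0s$, the bias of $f$ is then $B_h=\Pi B^1_h-\theta\Pi b_i+o(\beta)$.

For real numbers $B$ and $b$, the average of $|B-\theta b|$ over a cube equals
$$(1-1/m)|B-b|+|b+(B-b)/m|.$$
This lies between $|b|+(1-2/m)|B-b|$ and $|b|+|B-b|$. Hence, uniformly in $\theta$ and $h\ge\rho_0s$,
$$\|b_i\|+(1-\tfrac2m)\|B^1_h-b_i\|-o(\beta)\ \le\ \|B_h\|\ \le\ \|b_i\|+\|B^1_h-b_i\|+o(\beta). \tag{21}$$

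**The oracle.** At $h=\rho_is$, Lemma 3 bounds the noise by $(7\cdot2^{-d/4}+o(1))\beta$. With (19) and (21), this gives
$$R_n(f)\le(1+1/m)\beta+o(\beta). \tag{22}$$

**The selector.** If $h\ge\rho_0s$ and $i$ is not exceptional for $h$, then (4) and (19)–(21) give
$$r_n(h)\ge(1-1/m)(3-4/m)\beta-o(\beta). \tag{23}$$
If $h<\rho_0s$, then $\xi_{n,\rho_0s}$ is a Gaussian smoothing of $\xi_{n,h}$. By (4) and Lemma 3, $r_n(h)\ge\frac12E\|\xi_{n,\rho_0s}\|\ge3\beta$ for large $n$. So (23) holds in this case too.

The joint law of $i$ and the sample is within $o(1)$ of a product law. Thus $i$ is exceptional for $H_n$ with probability at most $2/m+o(1)$. Apply (6) and (23) when $H_n\in I_n$, and (7) otherwise. The average of $\mathcal L_n(f)$ over $(i,\theta)$ is then at least
$$(1-2/m)(1-1/m)(3-4/m)\beta-o(\beta)\ \ge\ (3-13/m)\beta-o(\beta).$$
Finally, $(3-17/m)(1+1/m)<3-13/m$. By (22), for every large $n$ some $f$ in the construction satisfies $\mathcal L_n(f)>(3-17/m)R_n(f)$. ∎
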